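\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Why is $\sum_{n\le x}\frac{f(n)}{n}$ never very negative?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Klurman proved that the logarithmic partial sums of a completely multiplicative function $f:\mathbb N\to[-1,1]$ are at least $-(\log\log x)^{-1+\varepsilon}$ for large $x$. We give a short real-variable proof of the stronger inequality
$$\sum_{n\le x}\frac{f(n)}{n}\ge-\frac{1}{(\log x)^{1/10}},\qquad x\ge x_0.$$
The only result quoted is the prime number theorem. Hal\'asz's method, which underlies both their bound and the sharper one of Klurman and Mangerel, is replaced by an inequality between four real numbers. We also give a short proof of the Kerr--Klurman bound for the probability that the sum is negative when $f$ is random.
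\end{abstract}

\maketitle

\section{Introduction}

If $\chi$ is a real non-principal character, then $L(1,\chi)>0$, so the sums $\sum_{n\le x}\chi(n)/n$ are positive from some point on. Before that point they can be negative. Tur\'an~\cite{Turan} noticed that the Riemann hypothesis would follow if $\sum_{n\le x}\lambda(n)/n$ were never negative, $\lambda$ being the Liouville function. Haselgrove~\cite{Has} showed that this sum does take negative values, and by quadratic reciprocity there are real characters agreeing with $\lambda$ on any initial segment of the integers.

To measure the failure of positivity, let $\cF$ be the set of completely multiplicative functions $f:\mathbb N\to[-1,1]$ and put
$$\delta(x)=\min_{f\in\cF}\sum_{n\le x}\frac{f(n)}{n}.$$
Granville and Soundararajan~\cite{GS} introduced this quantity and proved that, for some $c>0$ and all large $x$,
$$-\frac{1}{(\log\log x)^{3/5}}\le\delta(x)\le-\frac{c}{\log x}.$$
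The main theorem of Kerr and Klurman~\cite[Theorem 1.1]{KK} states that for every $\varepsilon>0$,
\begin{equation}\label{eq:KK}
\delta(x)\ge-\frac{1}{(\log\log x)^{1-\varepsilon}},\qquad x\ge x_0(\varepsilon).
\end{equation}
Its proof draws on the Lipschitz estimates of~\cite{GSdecay}, Hal\'asz's theorem, the Hall--Tenenbaum inequality and a theorem of Matom\"aki and Shao from additive combinatorics. Klurman and Mangerel~\cite{KM} have since obtained $\delta(x)\ge-c(\log x)^{-1+2/\pi}$ by developing Hal\'asz's method for logarithmic means. Our purpose is to show that~\eqref{eq:KK}, and even a saving of a power of $\log x$, requires none of these tools.

\begin{theorem}\label{thm:main}
There is an absolute constant $x_0$ such that for all $x\ge x_0$,
$$\delta(x)\ge-\frac{1}{(\log x)^{1/10}}.$$
In particular, \eqref{eq:KK} holds for every $\varepsilon>0$.
\end{theorem}

The exponent is smaller than that of~\cite{KM}; what is new is the proof. It uses no Dirichlet series, Fourier analysis or sieve beyond quoting the prime number theorem, and it treats all $f\in\cF$ in the same way.

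One may also ask how rare negative values are. A \emph{random completely multiplicative function} is an $f\in\cF$ whose values at the primes are independent and uniform on $\{-1,1\}$. Improving on Angelo and Xu~\cite{AX}, Kerr and Klurman~\cite[Theorem 1.2]{KK} proved the following bound, with an unspecified constant in place of $4$, by estimating very high moments.

\begin{theorem}\label{thm:random}
If $f$ is a random completely multiplicative function and $x$ is sufficiently large, then
$$\mathbb P\Bigg(\sum_{n\le x}\frac{f(n)}{n}<0\Bigg)\le\exp\left(-\exp\left(\frac{\log x\cdot\log\log\log x}{4\log\log x}\right)\right).$$
\end{theorem}

Stronger bounds are now known, due to Kucheriaviy~\cite{Kuch} and to Klurman and Mangerel~\cite{KM}, who reach $O(\exp(-x^{\beta}))$ for some $\beta>0$. We include Theorem~\ref{thm:random} because it too has a short proof, which is independent of the rest of the paper.

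\subsection{Ideas of the proofs}
As in~\cite{GS,KK,KM}, the source of positivity is the multiplicative function $g(n)=\sum_{d\mid n}f(d)$. It is nonnegative, since
$$g(p^j)=1+f(p)+\dots+f(p)^j\ge0.$$
Granville and Soundararajan~\cite[Proposition 3.1]{GS} compared the logarithmic sum of $f$ with the mean of $g$, using the fact that the mean of $f$ varies slowly. Klurman and Mangerel~\cite{KM} observed that the secondary term in this comparison disappears if $g$ is averaged up to $e^{1-\gamma}x$ rather than $x$, where $\gamma$ is Euler's constant. We borrow both ideas, and carry them out in Section~\ref{sec:main} by the hyperbola method.

The difficulty therefore lies in proving slow variation. Hildebrand's elementary argument~\cite{Hil} saves only $(\log\log x)^{1/2}$, which is too little for~\eqref{eq:KK}. The estimates of~\cite{Ell,GSdecay,GHS} save a power of $\log x$, but rest on Hal\'asz's method. We argue as follows. In the variable $u=\log x$, an increment of the mean of $f$ is essentially bounded by the average size of the earlier increments of the same length (Lemma~\ref{lem:avg}). On the other hand, a \emph{real} function which is H\"older continuous of exponent $1/2$ cannot have all its increments of a given length close to the maximum allowed: on average they lose a factor
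$$\theta=\frac{2}{\sqrt5}<\frac{9}{10}$$
(Lemma~\ref{lem:four}). So the H\"older constant of the mean on $[u,\infty)$ is essentially at most $\theta$ times its own average over $[0,u]$, and must decay like $u^{\theta-1}$.

Improving an inequality that bounds a real function by its own average is a strategy familiar from the work of Selberg~\cite{Sel} and Wirsing~\cite{Wir}. Obtaining the improvement from a H\"older constant and four points is the step that we have not seen elsewhere.

For Theorem~\ref{thm:random} we begin as in~\cite{KK}, but replace the moment estimates by one application of the Azuma--Hoeffding inequality. The martingale comes from sorting integers by their largest prime factor. This is a standard device, see Harper~\cite{Harp}; it is combined with the same inequality in~\cite{Caich,Haf}.

\section{Preliminaries}

All implied constants are absolute; in particular they do not depend on $f$. We use the prime number theorem in the form~\cite[Theorem 6.9]{MV}
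$$\sum_{d\le x}\Lambda(d)=x+O\big(xe^{-c\sqrt{\log x}}\big),$$
where $c>0$. By partial summation there is a constant $c_0$ such that
\begin{equation}\label{eq:pnt}
E(t):=\sum_{d\le e^t}\frac{\Lambda(d)}{d}-t-c_0\ll\frac{1}{(1+t)^2},\qquad t\ge0.
\end{equation}

Fix $f\in\cF$ and write
$$S(x)=\sum_{n\le x}f(n),\qquad L(x)=\sum_{n\le x}\frac{f(n)}{n}.$$
We work with a continuous version of the mean of $f$, and with its increments. For $u\ge0$ and $h>0$ let
$$M(u)=e^{-u}\int_0^{e^u}f(\lceil t\rceil)\,dt,\qquad D_h(u)=|M(u+h)-M(u)|.$$
Then $|M|\le1$ and
\begin{equation}\label{eq:SM}
S(x)=xM(\log x)+O(1),\qquad x\ge1.
\end{equation}
Whenever $e^u$ is not an integer we have $M'(u)=f(\lceil e^u\rceil)-M(u)$. Hence $M$ is $2$-Lipschitz, $D_h$ is $4$-Lipschitz, and
\begin{equation}\label{eq:triv}
D_h(u)\le2\min(1,h).
\end{equation}

The next inequality is of a standard type, going back to Wirsing~\cite{Wir}; versions for differences appear in~\cite{GSdecay,KM}. We need the coefficient of the integral to be $1$, and we give the full proof.

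\begin{lemma}\label{lem:avg}
For $u\ge1$ and $h>0$,
$$uD_h(u)\le\int_0^uD_h(v)\,dv+O(1+h).$$
\end{lemma}

\begin{proof}
Let $x=e^u$. Since $\sum_{n\le x}\log(x/n)\le x$ and $\log n=\sum_{d\mid n}\Lambda(d)$, complete multiplicativity gives
$$S(x)\log x=\sum_{n\le x}f(n)\log n+O(x)=\sum_{d\le x}f(d)\Lambda(d)S(x/d)+O(x).$$
Insert~\eqref{eq:SM}, use $\sum_{d\le x}\Lambda(d)\ll x$, and divide by $x$ to get
$$uM(u)=\sum_{d\le e^u}\frac{f(d)\Lambda(d)}{d}M(u-\log d)+O(1).$$
Subtract this from the same formula at $u+h$. The term $hM(u+h)$ is $O(h)$, and the terms with $e^u<d\le e^{u+h}$ contribute $O(1+h)$ by~\eqref{eq:pnt}. As $|f(d)|\le1$, it follows that
$$uD_h(u)\le\sum_{d\le e^u}\frac{\Lambda(d)}{d}D_h(u-\log d)+O(1+h).$$
The sum on the right equals
$$\int_0^uD_h(v)\,dv+\int_0^uD_h(u-t)\,dE(t).$$
Since $D_h$ is $4$-Lipschitz and at most $2$, integration by parts bounds the last integral by $2|E(0)|+2|E(u)|+4\int_0^u|E(t)|\,dt$. This is $O(1)$ by~\eqref{eq:pnt}.
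\end{proof}

\section{H\"older bounds for means of real multiplicative functions}

The aim of this section is Proposition~\ref{prop:holder}. Its proof uses that $f$ is real only through the following lemma. Recall that $\theta=2/\sqrt5$.

\begin{lemma}\label{lem:four}
Suppose that $\phi:[v,\infty)\to\mathbb R$ satisfies $|\phi(s)-\phi(t)|\le A|s-t|^{1/2}$ for all $s,t\ge v$. Then for every $h>0$,
$$|\phi(v+h)-\phi(v)|+|\phi(v+9h/5)-\phi(v+4h/5)|\le2\theta A\sqrt h.$$
\end{lemma}

\begin{proof}
Write $\phi_j=\phi(v+jh/5)$, $X=\phi_5-\phi_0$ and $Y=\phi_9-\phi_4$. Then
\begin{align*}
|X+Y|&\le|\phi_9-\phi_0|+|\phi_5-\phi_4|\le(3+1)A\sqrt{h/5},\\
|X-Y|&\le|\phi_4-\phi_0|+|\phi_9-\phi_5|\le(2+2)A\sqrt{h/5}.
\end{align*}
Since $X$ and $Y$ are real, $|X|+|Y|$ is equal to $|X+Y|$ or to $|X-Y|$.
\end{proof}

\begin{prop}\label{prop:holder}
For $f\in\cF$, $u\ge1$ and $h>0$,
$$|M(u+h)-M(u)|\ll\frac{\sqrt h}{u^{1-\theta}}.$$
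\end{prop}

\begin{proof}
For $u\ge0$ define
$$W(u)=\sup_{v\ge u,\ h>0}\frac{D_h(v)}{\sqrt h},\qquad I(u)=\int_0^uW(v)\,dv.$$
By~\eqref{eq:triv} we have $W\le2$. Since $W$ is nonincreasing, so is its average $I(u)/u$, and $W(u)\le I(u)/u$.

Lemma~\ref{lem:four}, with $\phi=M$ and $A=W(v)$, says that
$$D_h(v)+D_h(v+4h/5)\le2\theta\sqrt h\,W(v).$$
Integrate over $0\le v\le u$. As $0\le D_h\le2$, the integrals of the two terms on the left differ by at most $2h$. Hence
$$\int_0^uD_h(v)\,dv\le\theta\sqrt h\,I(u)+h.$$
For $u\ge1$, Lemma~\ref{lem:avg} now gives
$$\frac{D_h(u)}{\sqrt h}\le\theta\frac{I(u)}{u}+O\left(\frac{1+h}{u\sqrt h}\right).$$
If $1/u\le h\le u$, the error term is $O(1/\sqrt u)$. For all other $h$, the left side is at most $2/\sqrt u$ by~\eqref{eq:triv}. So there is an absolute constant $C>0$ such that
$$\frac{D_h(u)}{\sqrt h}\le\theta\frac{I(u)}{u}+\frac{C}{\sqrt u}\qquad\text{for all }u\ge1,\ h>0.$$
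The right side is nonincreasing in $u$, and therefore
\begin{equation}\label{eq:contract}
W(u)\le\theta\frac{I(u)}{u}+\frac{C}{\sqrt u},\qquad u\ge1.
\end{equation}

The function $I$ is Lipschitz, with $I'=W$ almost everywhere. Thus~\eqref{eq:contract} gives
$$\big(u^{-\theta}I(u)\big)'\le Cu^{-\theta-1/2}$$
for almost all $u\ge1$. Since $\theta>1/2$ and $I(1)\le2$, integration yields $I(u)\ll u^{\theta}$. We conclude that $W(u)\le I(u)/u\ll u^{\theta-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $f\in\cF$, let $x$ be large, and set
$$K=\lfloor\log x\rfloor,\qquad H=\sum_{2\le k\le K}\frac1k,\qquad z=xe^{-H},\qquad y=Kz.$$
Since $0\le H\le\log K$, we have $x/K\le z\le x\le y$. (The ratio $y/x$ tends to the constant $e^{1-\gamma}$ of~\cite{KM}.) Put
$$m=M(\log z),\qquad\eta=\frac{\sqrt{\log K}}{(\log x)^{1-\theta}}.$$
By~\eqref{eq:SM} and Proposition~\ref{prop:holder},
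\begin{equation}\label{eq:flat}
\frac{S(t)}{t}=m+O(\eta),\qquad z\le t\le y.
\end{equation}

We apply~\eqref{eq:flat} twice. First, by partial summation,
\begin{equation}\label{eq:L}
L(x)-L(z)=\frac{S(x)}{x}-\frac{S(z)}{z}+\int_z^x\frac{S(t)}{t^2}\,dt=mH+O(\eta\log K).
\end{equation}
Second, splitting the pairs $(d,k)$ with $dk\le y$ according as $d\le z$ or $d>z$,
$$\sum_{n\le y}g(n)=\sum_{d\le z}f(d)\left\lfloor\frac yd\right\rfloor+\sum_{k\le K}\big(S(y/k)-S(y/K)\big).$$
The first sum on the right is $yL(z)+O(z)$. In the second we use~\eqref{eq:flat} and $\sum_{k\le K}(1/k-1/K)=H$. Since $z/y=1/K\ll\eta$, we obtain
\begin{equation}\label{eq:G}
\frac1y\sum_{n\le y}g(n)-L(z)=mH+O(\eta\log K).
\end{equation}

Subtracting~\eqref{eq:G} from~\eqref{eq:L} leaves
$$L(x)=\frac1y\sum_{n\le y}g(n)+O\left(\frac{(\log\log x)^{3/2}}{(\log x)^{1-\theta}}\right).$$
The theorem follows, because $g\ge0$ and $1-\theta>1/10$. \qed

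\section{Random multiplicative functions}

We use the Azuma--Hoeffding inequality~\cite{Azuma,Hoef}: if $X_1,\dots,X_N$ are real martingale differences with $|X_j|\le c_j$ for constants $c_j>0$, then for $T>0$,
\begin{equation}\label{eq:azuma}
\mathbb P(X_1+\dots+X_N\le-T)\le\exp\left(-\frac{T^2}{2(c_1^2+\dots+c_N^2)}\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Since $g\ge0$ and $g(p)=1+f(p)$, we have
\begin{equation}\label{eq:start}
xL(x)=\sum_{n\le x}g(n)+\sum_{n\le x}f(n)\left\{\frac xn\right\}\ge\pi(x)+\sum_{n\le x}a_nf(n),
\end{equation}
where the coefficients $a_n=\{x/n\}+1_{n\text{ prime}}$ lie in $[0,2]$ and do not depend on $f$. Put
$$r=\frac{3\log\log x}{\log\log\log x},\qquad w=x^{1/r},$$
and let $P(n)$ be the largest prime factor of $n$, with $P(1)=1$.

We first count the $n\le x$ with $P(n)\le w$ by Rankin's method. Let $\sigma=\log r/\log w$, which tends to $0$. By convexity $p^\sigma\le1+r\log p/\log w$ for $p\le w$, so $\sum_{p\le w}p^{\sigma-1}\le\log\log w+O(r)$. The count is therefore at most
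$$x^{1-\sigma}\prod_{p\le w}\left(1-p^{\sigma-1}\right)^{-1}\le xr^{-r}e^{O(r)}\log x=\frac{x}{(\log x)^{2+o(1)}}.$$
Also, only $O(x/w)$ integers $n\le x$ have $P(n)>w$ and $P(n)^2\mid n$. Whatever $f$ is, these two classes contribute $o(\pi(x))$ to the last sum in~\eqref{eq:start}.

The remaining integers contribute
$$Z=\sum_{w<p\le x}f(p)B_p,\qquad\text{where}\quad B_p=\sum_{\substack{\ell\le x/p\\P(\ell)<p}}a_{p\ell}f(\ell).$$
So for large $x$, the event $L(x)<0$ forces $Z\le-\pi(x)/2$. Now $B_p$ depends only on the values of $f$ at primes smaller than $p$. Hence the $f(p)B_p$ are martingale differences, and they are bounded in absolute value by $2x/p$. Since $\sum_{p>w}(2x/p)^2\ll x^2/w$, inequality~\eqref{eq:azuma} gives, for some absolute $c>0$ and all large $x$,
$$\mathbb P\big(L(x)<0\big)\le\exp\left(-\frac{cw}{(\log x)^2}\right)\le\exp\big(-w^{3/4}\big).$$
By the choice of $w$, this is the stated bound.
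\end{proof}

\end{document}
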